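# A min–max proof of the inclusion test and the optimality of the LU abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbreteau, Srivathsan and Walukiewicz proved that the inclusion $Z\subseteq\mathfrak a_{\preceq LU}(Z')$ between zones can be tested in quadratic time. They also proved that $\mathfrak a_{\preceq LU}$ is the coarsest abstraction that is sound and complete for all timed automata with given LU-bounds. We derive both theorems from one short lemma, which rests on the closure of difference constraints under coordinatewise minimum and maximum. The proof needs no regions, no orderings of fractional parts and no classification of negative cycles. It also shows that a single guard with at most two atoms always witnesses optimality.

## 1. Known proofs and what is new

Behrmann, Bouyer, Larsen and Pelánek [2] introduced the abstraction $\mathfrak a_{\preceq LU}$, written $\mathfrak a$ below. The two main results of Herbreteau, Srivathsan and Walukiewicz [1] are the inclusion test and the optimality of $\mathfrak a$. They are Theorems 1 and 2 below.

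**The inclusion test.** The proof in [1] reduces inclusion to the intersection of a zone with an *LU-region*. It represents LU-regions by distance graphs and shortens negative cycles in the intersection graph. It then minimises an edge weight over all LU-regions of valuations in $Z$, by a long case analysis.

The simplest route I know in the later literature avoids regions. Gastin, Mukherjee and Srivathsan [3] use the distance graph of the set of valuations that simulate a given valuation $v$. Akshay, Gastin, Govind and Srivathsan [4, Section 5] obtain a quadratic test in this way, in the richer setting of event clocks (see also [5, Lemma 51]). This route builds the graph, superposes it on the graph of $Z'$, and reduces its negative cycles to three shapes. It must then decide, for each shape, whether a suitable $v\in Z$ exists.

**Optimality.** The only proof I know is that of [1]. It needs a time-elapse lemma for LU-regions, a characteristic sequence of up to $|X|+1$ guards, and an inductive lemma that adjusts fractional parts.

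**What is new.** The theorems are those of [1]. The contribution is the following proof.

1. One min–max formula produces a valuation that simulates $v$ (Lemma 2). It replaces the auxiliary graph and the analysis of its cycles.
2. One maximum of three vectors eliminates the quantifier over $v\in Z$ (Section 4). Neither this step nor the previous one splits into cases for strict bounds or for the zero clock.
3. Rounding up one number turns Lemma 2 into a separating guard with at most two atoms (Lemma 4). This replaces all three ingredients of the earlier optimality proof and gives a smaller witness.

**Borrowed ideas.** Working directly with the valuations that simulate $v$ follows [3, 4]. Appending a test to an automaton to expose unsoundness follows [1]. The closure of difference constraints under min and max is well known, for instance in the tropical view of zones [7]. Taking a minimum of maxima of pairwise witnesses is a classical lattice device. Compare the lattice form of the Stone–Weierstrass theorem and Topkis's description of sublattices of products [8].

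We use no result of [1–5], only the textbook facts about zones stated in the next section.

## 2. Definitions and statements

### Valuations and guards

Let $X$ be a finite set of clocks and let $X_0=X\cup\{0\}$. A *valuation* is a vector $v\in\mathbb R_{\ge0}^{X_0}$ with $v_0=0$. For $\delta\ge 0$, the valuation $v+\delta$ adds $\delta$ to every clock in $X$. For $R\subseteq X$, the valuation $[R]v$ sets the clocks in $R$ to zero.

Fix bounds $L,U:X\to\mathbb N\cup\{-\infty\}$ and put $L_0=U_0=0$. An *LU-guard* is a conjunction of atoms of the following forms, with $x\in X$ and $k\in\mathbb N$:

- $x<k$ or $x\le k$, where $k\le U_x$;
- $x>k$ or $x\ge k$, where $k\le L_x$.

An *LU-automaton* is a timed automaton whose guards are all LU-guards.

### Zones

A *zone* is a set of valuations defined by finitely many constraints $v_y-v_x\lhd c$, where $x,y\in X_0$, $c\in\mathbb Z$ and $\lhd\in\{<,\le\}$. Put $\vec Z=\{v+\delta: v\in Z,\ \delta\ge0\}$. The zone $Z$ is *time-elapsed* if $\vec Z=Z$. Zones are closed under intersection, resets and $Z\mapsto\vec Z$ [6].

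A nonempty zone is stored as its canonical difference bound matrix [6]. The entry $Z_{xy}=(\lhd,c)$ is the tightest upper bound on $v_y-v_x$ over $Z$. Either $c\in\mathbb Z$, or the entry is $(<,\infty)$.

We identify a bound $(\lhd,c)$ with the set $\{t\in\mathbb R:t\lhd c\}$. The usual order on bounds is then inclusion, and "tightest" means that for every real $t$,

$$
t\in Z_{xy}\iff \text{some } w\in Z \text{ has } w_y-w_x\ge t. \tag{T}
$$

In particular $c=\sup_{w\in Z}(w_y-w_x)$. As usual, $(\lhd,c)+(<,d)=(<,c+d)$.

(If canonical form is defined by shortest paths, (T) follows from the textbook fact that a system of difference constraints is solvable iff it has no negative cycle. Indeed, the extra constraint $w_x-w_y\le -t$ closes a negative cycle exactly when $t\notin Z_{xy}$.)

### The two simulations

The *LU-preorder* of [2] has $v\preceq w$ if, for every clock $x$, $w_x>v_x$ implies $v_x>U_x$, and $w_x<v_x$ implies $w_x>L_x$. Equivalently:

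$$
w_x\le v_x\quad\text{for every } x\in X_0 \text{ with } v_x\le U_x, \tag{U}
$$

$$
w_y\ge v_y\ \text{ or }\ w_y>L_y\quad\text{for every } y\in X_0. \tag{L}
$$

For valuations, both conditions are automatic at the index $0$.

Write $v\xrightarrow{g,R}v'$ if there is $\delta\ge0$ with $v+\delta\models g$ and $v'=[R](v+\delta)$. The *LU-simulation* $\sqsubseteq$ of [1] is the largest simulation for these moves, where $g$ ranges over LU-guards. Thus, if $v\sqsubseteq w$ and $v\xrightarrow{g,R}v'$, then $w\xrightarrow{g,R}w'$ for some $w'$ with $v'\sqsubseteq w'$. Like every largest simulation, it is a preorder.

For a set $W$ of valuations, define

$$
\mathfrak a(W)=\{v: v\preceq w\text{ for some }w\in W\},\qquad
\mathrm{abs}(W)=\{v: v\sqsubseteq w\text{ for some }w\in W\}.
$$

**Theorem 1 (inclusion test).** *Let $Z,Z'$ be nonempty zones. Then $Z\not\subseteq\mathfrak a(Z')$ if and only if there are $x,y\in X_0$ with*

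$$
Z_{x0}\ge(\le,-U_x),\qquad Z'_{xy}<Z_{xy},\qquad Z'_{xy}+(<,-L_y)<Z_{x0}. \tag{1}
$$

*Hence inclusion is decided from the canonical matrices in $O(|X|^2)$ operations.*

### Abstractions

An *abstraction* is a map $\alpha$ on sets of valuations with $W\subseteq\alpha(W)=\alpha(\alpha(W))$. Empty successors are discarded during exploration, which we express by the convention $\alpha(\emptyset)=\emptyset$.

A *step* $s=(g,R)$ consists of an LU-guard and a set of clocks to reset. Put

$$
\mathrm{Post}_s(W)=\{[R]v+\delta: v\in W,\ v\models g,\ \delta\ge0\}.
$$

For a sequence $\sigma$ of steps, define the exact set $Z(\sigma)$ and the abstract set $N_\alpha(\sigma)$ by

$$
\begin{aligned}
Z(\varepsilon)&=\{\mathbf 0+\delta:\delta\ge0\}, & Z(\sigma s)&=\mathrm{Post}_s(Z(\sigma)),\\
N_\alpha(\varepsilon)&=\alpha(Z(\varepsilon)), & N_\alpha(\sigma s)&=\alpha(\mathrm{Post}_s(N_\alpha(\sigma))).
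\end{aligned}
$$

The set $Z(\sigma)$ is a time-elapsed zone. It consists of the valuations reachable along a path labelled $\sigma$.

The *nodes* of an automaton under $\alpha$ are the pairs $(q,N_\alpha(\sigma))$ such that $\sigma$ labels a path from the initial state to $q$ and $N_\alpha(\sigma)\ne\emptyset$. The abstraction is *sound* if every node contains a reachable configuration. It is *complete* if every reachable configuration lies in a node.

**Theorem 2 (optimality).**

**(a)** *For every zone $Z$, $\mathrm{abs}(Z)=\mathfrak a(\vec Z)$. In particular, $\mathrm{abs}$ and $\mathfrak a$ agree on time-elapsed zones.*

**(b)** *Both $\mathfrak a$ and $\mathrm{abs}$ take finitely many values on zones.*

**(c)** *Both are sound and complete for all LU-automata, and $N_{\mathfrak a}(\sigma)=N_{\mathrm{abs}}(\sigma)=\mathfrak a(Z(\sigma))$ for every $\sigma$.*

**(d)** *They are the coarsest such abstractions. If $\alpha$ is sound for all LU-automata, then*

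$$
N_\alpha(\sigma)\subseteq\mathfrak a(Z(\sigma))\quad\text{for every }\sigma.
$$

*Consequently $\alpha(P)\subseteq\mathfrak a(P)$ for every set $P$ to which the exploration applies $\alpha$. If $\alpha$ is monotone, this inclusion also holds for every exact zone $P=Z(\sigma)$.*

## 3. The key lemma

Let $\mathbf 1\in\mathbb R^{X_0}$ be the all-ones vector, **including coordinate $0$**. For a zone $Z$, put

$$
\widehat Z=\{w+\lambda\mathbf 1: w\in Z,\ \lambda\in\mathbb R\}.
$$

Then $Z=\{u\in\widehat Z:u_0=0\}$.

**Lemma 1.** *The set $\widehat Z$ is closed under coordinatewise maximum and minimum.*

*Proof.* It is the set of solutions in $\mathbb R^{X_0}$ of the constraints defining $Z$, together with the constraints $u_0-u_x\le0$. If $u_y\lhd u_x+c$ and $u'_y\lhd u'_x+c$, then $\max(u_y,u'_y)\lhd\max(u_x,u'_x)+c$, and likewise for $\min$. ∎

**Lemma 2.** *Let $Z$ be a nonempty zone and $v$ a valuation. Then $v\notin\mathfrak a(Z)$ if and only if there are $x,y\in X_0$ such that, writing $Z_{xy}=(\lhd,c)$,*

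$$
\text{(i) } v_x\le U_x,\qquad \text{(ii) } v_y-v_x\notin Z_{xy},\qquad \text{(iii) } v_x+c\le L_y.
$$

*Proof.* By (T), condition (ii) fails iff some $w\in Z$ has $w_y-w_x\ge v_y-v_x$. Condition (iii) fails iff some $w\in Z$ has $w_y-w_x>L_y-v_x$. Translating $w$ by $(v_x-w_x)\mathbf 1$, we see that at least one of the two conditions fails iff some $u\in\widehat Z$ satisfies

$$
u_x=v_x\quad\text{and}\quad(u_y\ge v_y\ \text{ or }\ u_y>L_y). \tag{2}
$$

Let $I=\{x\in X_0:v_x\le U_x\}$, and note that $0\in I$. We must show that $v\in\mathfrak a(Z)$ iff (2) has a solution in $\widehat Z$ for every $(x,y)\in I\times X_0$.

Suppose that $v\preceq w\in Z$, and let $x\in I$. Put $u=w+(v_x-w_x)\mathbf 1$. By (U) we have $u\ge w$ coordinatewise, so (L) gives (2) for every $y$.

Conversely, choose a solution $u^{xy}\in\widehat Z$ of (2) for each pair, and put

$$
w=\min_{x\in I}\ \max_{y\in X_0}\ u^{xy}.
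$$

By Lemma 1, $w\in\widehat Z$. For fixed $x$, the inner maximum has $x$-coordinate $v_x$. It also satisfies (L) at every $y$, because its $y$-coordinate is at least that of $u^{xy}$.

Taking the minimum over $x\in I$ therefore yields (U). It preserves (L), because each coordinate of $w$ equals the same coordinate of one of the inner maxima. Finally, at the index $0$, (U) gives $w_0\le0$ and (L) gives $w_0\ge0$. So $w\in Z$ and $v\preceq w$. ∎

## 4. Proof of Theorem 1

Apply Lemma 2 to $Z'$. It says that $Z\not\subseteq\mathfrak a(Z')$ iff, for some pair $x,y$ with $Z'_{xy}=(\lhd,c)$, some $v\in Z$ satisfies

$$
v_0-v_x\ge-U_x,\qquad v_y-v_x\notin Z'_{xy},\qquad v_0-v_x\ge c-L_y. \tag{3}
$$

Fix $x$ and $y$. If one of $U_x,L_y,c$ is infinite, both (1) and (3) are false for this pair. So assume that all three are finite.

Each condition in (3) is a lower bound on a difference $v_z-v_x$, **with the same $x$**. It follows that they can be satisfied together in $Z$ as soon as each can be satisfied separately. Indeed, given separate witnesses $v^1,v^2,v^3\in Z$, put

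$$
u=\max_i\,(v^i-v^i_x\mathbf 1),\qquad v=u-u_0\mathbf 1.
$$

By Lemma 1, $v\in Z$. Since $u_x=0$, we have $v_z-v_x=\max_i(v^i_z-v^i_x)$ for every $z$. So $v$ satisfies all three conditions.

By (T), the three conditions are separately satisfiable in $Z$ iff, respectively,

$$
-U_x\in Z_{x0},\qquad Z_{xy}\not\subseteq Z'_{xy},\qquad c-L_y\in Z_{x0}.
$$

Bounds are totally ordered by inclusion. For a real $t$ and a bound $B$, the statements $t\in B$, $(\le,t)\le B$ and $(<,t)<B$ are equivalent. So these are exactly the three conditions in (1). ∎

## 5. Proof of Theorem 2

We first check the basic properties of $\preceq$, which are due to [2].

**Lemma 3.** *The relation $\preceq$ is a preorder. If $v\preceq w$, then $w$ satisfies every LU-guard that $v$ satisfies, and also $v+\delta\preceq w+\delta$ and $[R]v\preceq[R]w$.*

*Proof.* For each clock $x$, the relation $v\preceq w$ says

$$
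v_x\le U_x\Rightarrow w_x\le v_x,\qquad w_x\le L_x\Rightarrow v_x\le w_x.
$$

Each implication defines a reflexive and transitive relation. An upper atom true at $v$ triggers the first implication, so it is true at $w$. A lower atom false at $w$ triggers the second, so it is false at $v$. A common delay strengthens the premises and leaves the conclusions unchanged. A reset of $x$ makes both conclusions true. ∎

**Lemma 4 (one guard suffices).** *Let $Z$ be a time-elapsed zone and let $v\notin\mathfrak a(Z)$. There are an LU-guard $g$ with at most two atoms and a delay $\delta\ge0$ such that $v+\delta$ satisfies $g$, while no valuation in $Z$ does.*

*Proof.* If $Z$ is empty, take $g=\mathit{true}$. Otherwise take $x$, $y$ and $(\lhd,c)$ from Lemma 2. By (ii), $c$ is finite and $x\ne y$. Also $x\ne0$, because $Z_{0y}=\mathbb R$ for every clock $y$ when $Z$ is time-elapsed.

*Case $y=0$.* By (i) and (ii), $v$ satisfies the two upper bounds $x\le U_x$ and $\neg(-x\lhd c)$. No valuation in $Z$ satisfies the second. Let $g$ be the stronger of the two, and let $\delta=0$. The constant of $g$ is the integer $\min(U_x,-c)$. It lies between $v_x\ge0$ and $U_x$, so $g$ is an LU-guard.

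*Case $y\ne0$.* Put $k=\lceil v_x\rceil$ and $\delta=k-v_x$, and let

$$
g\ =\ (x\le k)\ \wedge\ \neg(y\lhd k+c).
$$

Since $U_x$, $L_y$ and $c$ are integers, (i) and (iii) give $k\le U_x$ and $k+c\le L_y$. So $g$ is an LU-guard. (If $k+c<0$, the second atom is always true and is omitted.)

At $v+\delta$, clock $x$ equals $k$ and clock $y$ equals $k+(v_y-v_x)$. So $g$ holds there by (ii). On the other hand, any $w\in Z$ with $w_x\le k$ has $w_y\lhd w_x+c\le k+c$, and so violates $g$. ∎

**Proof of (a).** By Lemma 3, $\preceq$ is a simulation, so it is contained in $\sqsubseteq$. Also $w+\delta\sqsubseteq w$, since every move of $w+\delta$ is a move of $w$ with the same target. Hence $\mathfrak a(\vec Z)\subseteq\mathrm{abs}(Z)$.

If $v\notin\mathfrak a(\vec Z)$, apply Lemma 4 to $\vec Z$. Then $v$ has a move labelled $(g,\emptyset)$, and no valuation in $Z$ has one. Hence $v\notin\mathrm{abs}(Z)$. ∎

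**Proof of (b).** Let $Z$ be a nonempty zone. By Lemma 2, the complement of $\mathfrak a(Z)$ is the union, over all pairs $x,y$, of the sets $B_{xy}$ of valuations satisfying (i)–(iii). The set $B_{xy}$ depends on $Z$ only through $Z_{xy}=(\lhd,c)$.

This set is empty unless $U_x$ and $L_y$ are finite and $c\le L_y$. If they are finite and $c<-U_x$, then (i) implies (ii) and (iii), so $B_{xy}=\{v:v_x\le U_x\}$. Only the finitely many bounds with $-U_x\le c\le L_y$ remain. Thus $\mathfrak a$ takes finitely many values on zones, and by (a) so does $\mathrm{abs}$. ∎

**Proof of (c).** For any abstraction $\alpha$, induction gives $Z(\sigma)\subseteq N_\alpha(\sigma)$. So every abstraction is complete.

Let $\beta$ be $\mathfrak a$ or $\mathrm{abs}$. As downward closure under a preorder, $\beta$ is a monotone abstraction. For a zone $Z$, Lemma 3 and (a) give

$$
\mathrm{Post}_s(Z)\subseteq\mathrm{Post}_s(\mathfrak a(Z))\subseteq\mathfrak a(\mathrm{Post}_s(Z))=\beta(\mathrm{Post}_s(Z)).
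$$

Applying $\beta$ yields $\beta(\mathrm{Post}_s(\mathfrak a(Z)))=\mathfrak a(\mathrm{Post}_s(Z))$. By induction, with (a) as the base case, $N_\beta(\sigma)=\mathfrak a(Z(\sigma))$. If this set is nonempty, so is its subset $Z(\sigma)$ of reachable valuations. Hence $\beta$ is sound. ∎

**Proof of (d).** Suppose that $v\in N_\alpha(\sigma)\setminus\mathfrak a(Z(\sigma))$. Take $g$ and $\delta$ from Lemma 4, and consider the LU-automaton consisting of a single path labelled

$$
\tau=\sigma\,(\mathit{true},\emptyset)\,(g,\emptyset).
$$

The step $(\mathit{true},\emptyset)$ only lets time pass. It leaves $Z(\sigma)$ unchanged, so $Z(\tau)=\emptyset$. However, $v+\delta\in N_\alpha(\tau)$. The last state of the path is therefore unreachable but carries a node, which contradicts soundness. This proves $N_\alpha(\sigma)\subseteq\mathfrak a(Z(\sigma))$.

The remaining claims are immediate for the initial set $Z(\varepsilon)$. Every other set to which $\alpha$ is applied has the form $P=\mathrm{Post}_s(N_\alpha(\sigma))$, and so contains $Z(\sigma s)$. Hence

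$$
\alpha(P)=N_\alpha(\sigma s)\subseteq\mathfrak a(Z(\sigma s))\subseteq\mathfrak a(P).
$$

If $\alpha$ is monotone, then also $\alpha(Z(\sigma s))\subseteq\alpha(P)\subseteq\mathfrak a(Z(\sigma s))$. ∎

## 6. Two remarks on sharpness

Neither remark is needed for the proofs.

**Two atoms are necessary in Lemma 4.** Take two clocks, all bounds equal to $1$, the zone $Z=\{x=y\}$, and $(v_x,v_y)=(0,1)$. Then $v\notin\mathfrak a(Z)$, yet every satisfiable single atom holds somewhere in $Z$.

**The meaning of "coarsest".** The proof in [1] takes a reachable zone $Z$ with $\alpha(Z)\not\subseteq\mathrm{abs}(Z)$ and continues the abstract exploration from $\alpha(Z)$. Theorem 2(d) makes this comparison explicit. For a zone on which the exploration never evaluates $\alpha$, some hypothesis such as monotonicity is unavoidable.

To see this, take $L_x=U_x=1$ and $L_y=U_y=0$. The zone $Z^*=\{y-x=1\}$ is reached by the step $(x=1,\{x\})$. Neither LU-guards nor the sets $\mathfrak a(W)$ distinguish positive values of $y$. So on any set $\mathrm{Post}_s(\mathfrak a(W))$, the difference $y-x$ is either everywhere at most $0$ or unbounded. The exploration therefore never applies $\mathfrak a$ to $Z^*$.

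Now change $\mathfrak a$ at the single argument $Z^*$, sending it to the set of all valuations. The result is still a sound and complete abstraction. Its value at $Z^*$ contains $\mathbf 0$, whereas $\mathfrak a(Z^*)$ does not.

## References

[1] F. Herbreteau, B. Srivathsan, I. Walukiewicz. Better abstractions for timed automata. LICS 2012; *Information and Computation* 251 (2016). arXiv:1110.3705.

[2] G. Behrmann, P. Bouyer, K. G. Larsen, R. Pelánek. Lower and upper bounds in zone-based abstractions of timed automata. *International Journal on Software Tools for Technology Transfer* 8(3) (2006).

[3] P. Gastin, S. Mukherjee, B. Srivathsan. Reachability in timed automata with diagonal constraints. CONCUR 2018. arXiv:1806.11007.

[4] S. Akshay, P. Gastin, R. Govind, B. Srivathsan. Simulations for event-clock automata. *Logical Methods in Computer Science* 20(3) (2024). arXiv:2207.02633.

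[5] S. Akshay, P. Gastin, R. Govind, A. R. Joshi, B. Srivathsan. A unified model for real-time systems: symbolic techniques and implementation. CAV 2023. arXiv:2305.17824.

[6] J. Bengtsson, W. Yi. Timed automata: semantics, algorithms and tools. In *Lectures on Concurrency and Petri Nets*, LNCS 3098, 2004.

[7] X. Allamigeon, U. Fahrenberg, S. Gaubert, R. D. Katz, A. Legay. Tropical Fourier–Motzkin elimination, with an application to real-time verification. arXiv:1308.2122.

[8] D. M. Topkis. The structure of sublattices of the product of $n$ lattices. *Pacific Journal of Mathematics* 65(2) (1976), 525–532.
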